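\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal stability of Hadwiger's classification theorem\\
via hinge constructions}
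\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Ulam's stability problem for Hadwiger's theorem. If a measurable
function on the polytopes in $\R^n$ is additive and rigid-motion-invariant
up to an error $\eps$, then it differs from a fixed linear combination of
the intrinsic volumes by $O_n(\eps\log N)$ on polytopes with $N\ge2$
vertices. The logarithm is necessary in every dimension $n\ge2$, even for
continuous and exactly invariant functions. In particular, the
Kalton--Roberts theorem has no analogue for convex bodies. The proof
averages a signed four-term identity over an auxiliary Minkowski summand,
which is built in $O_n(\log N)$ rounds.
\end{abstract}

\section{Introduction}
By Hadwiger's theorem~\cite{Had57}, the intrinsic volumes $V_0,\ldots,V_n$
span the space of continuous valuations on convex bodies in $\R^n$ that are
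invariant under rigid motions. Knoerr~\cite{Kno26} recently proved the same
for measurable valuations defined only on polytopes, answering a question
of McMullen and Schneider~\cite[Problem~15.4]{MS83}. Ulam's stability
problem~\cite[Chapter~VI]{Ulam60} asks whether the conclusion of such a
theorem holds approximately when its hypotheses hold approximately. For
Cauchy's equation the answer is positive by Hyers's theorem~\cite{Hye41}.
For set functions it is positive by the theorem of Kalton and
Roberts~\cite{KR83}: a function on an algebra of sets that is additive up
to $\eps$ lies within an absolute multiple of $\eps$ of a finitely additive
one.

Here we determine the answer for Hadwiger's theorem, with the optimal
order of the error. Let $\KK^n$ be the space of nonempty compact convex
sets in $\R^n$, let $\PP^n$ be the subspace of polytopes, and let $N(P)$ be
the number of vertices of $P$. A real function $\varphi$ on either space is
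an \emph{$\eps$-valuation} if
\begin{equation}\label{eq:defect}
 |\varphi(K\cup L)+\varphi(K\cap L)-\varphi(K)-\varphi(L)|\le\eps
\end{equation}
whenever $K\cup L$ is convex. It is \emph{$\eps$-invariant} under a group
if $|\varphi(gK)-\varphi(K)|\le\eps$ for all $K$ and all $g$ in the group.

\begin{theorem}[Stable Hadwiger theorem]\label{thm:main}
Let $n\ge2$, and let $\varphi$ be a Borel measurable $\eps$-valuation on
$\PP^n$ that is $\eps$-invariant under proper rigid motions. There are
real numbers $c_0=\varphi(\{0\}),c_1,\ldots,c_n$ such that
\begin{equation}\label{eq:main}
 \Bigl|\varphi(P)-\sum_{i=0}^n c_iV_i(P)\Bigr|
 \le C_n\,\eps\log\bigl(2N(P)\bigr),\qquad P\in\PP^n,
\end{equation}
where $C_n$ depends only on $n$.
\end{theorem}

The bound does not depend on the size or the shape of $P$. Its dependence
on the number of vertices cannot be improved, even if we allow
approximation by an arbitrary valuation.

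\begin{theorem}\label{thm:lower}
Let $n\ge2$. There is a continuous, isometry-invariant $1$-valuation
$\varphi$ on $\KK^n$ such that, for every valuation $\mu$ on $\PP^n$ and
every $N\ge3$,
\[
 \sup_{N(P)\le N}|\varphi(P)-\mu(P)|\ge\tfrac14\log N .
\]
\end{theorem}

Thus Hadwiger's theorem is not stable in the uniform sense of Hyers, and
the loss is exactly logarithmic. Corollary~\ref{cor:bodies} gives a version
of \eqref{eq:main} for general convex bodies. Rotations and measurability
serve only to identify the approximating valuation, and
Theorem~\ref{thm:main} follows from a statement that involves neither.

\begin{theorem}\label{thm:translation}
For every $\eps$-valuation $\varphi$ on $\PP^n$ that is $\eps$-invariant
under translations, there is a translation-invariant valuation $\mu$ with
\[
 |\varphi(P)-\mu(P)|\le C_n\,\eps\log\bigl(2N(P)\bigr),\qquad P\in\PP^n.
\]
\end{theorem}

Cutting a polytope into simplices incurs an error at each cut, and so gives
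no bound of logarithmic order. We use dissections only to find $\mu$ and to
show that the residual $\psi=\varphi-\mu$ is bounded on polytopes with a
bounded number of vertices. We then regard $\psi$ as a function of the
support function. If $q$, $q+\ell$ and $q+2\ell$ are support functions of
polytopes and $\ell_+=\max(\ell,0)$, then
\begin{equation}\label{eq:intro}
 \bigl|\psi(q+2\ell_+)+\psi(q+\ell)
       -\psi(q+\ell_+)-\psi(q+\ell+\ell_+)\bigr|\le\eps .
\end{equation}
We average over $q$ with a mean that is invariant under adding $\ell$. The
last two terms then merge, and it follows that adding the \emph{hinge}
$\ell_+$ changes the average by at most $\eps$. Any number of hinges with
disjoint supports can be added at this cost, and afterwards the mean can
be taken invariant under each of them. A geometric argument shows that
$O_n(\log N)$ such rounds produce the support function of any polytope $P$
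with $N$ vertices. The resulting mean does not distinguish $P$ from a
point.

\paragraph{Relation to previous work}
We know of no earlier stability theorem, or counterexample to stability,
for Hadwiger's classification in dimension $n\ge2$. The case $\eps=0$ of
Theorem~\ref{thm:main} is Knoerr's theorem, which we use and do not
reprove. The first part of our argument consists of quantitative forms of
classical results: Volland's inclusion--exclusion principle for
polytopes~\cite{Vol57}, and McMullen's polynomiality theorem~\cite{McM77},
for which we use an identity of the kind found in Pukhlikov and
Khovanskii~\cite{PK92}. The stability of polynomials is treated
in~\cite{AB83}, and the use of invariant means for such questions is due
to Sz\'ekelyhidi~\cite{Sze88}.

The subdivision in Lemma~\ref{lem:covers} adapts the multidimensional
binary search of Dobkin and Lipton~\cite{DL76}. Our version also keeps the
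closed cells properly coloured with a bounded number of colours. The
example in Theorem~\ref{thm:lower} rests on the near-additivity of entropy,
which also underlies Ribe's solution of the three space problem for local
convexity~\cite{Rib79}; see also Kalton~\cite{Kal78}. The main new
ingredients are the averaging in Section~\ref{sec:average} and the depth
bound in Theorem~\ref{thm:depth}.

\paragraph{Organization.}
Section~\ref{sec:approx} constructs the approximating valuation and reduces
the upper bounds to Theorem~\ref{thm:residual}. Section~\ref{sec:hinges}
builds support functions from hinges. Section~\ref{sec:average} carries out
the averaging and proves Theorem~\ref{thm:residual}.
Section~\ref{sec:entropy} contains the example.

\paragraph{Notation.}
Logarithms have base $2$, and $\N_0=\{0,1,2,\ldots\}$. Constants $C_n$ and
$C_{n,N}$ depend only on their subscripts and may change from line to line.
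We write $\one_A$ for an indicator function, $\norm{\cdot}$ for the maximum
norm, and $h_K(x)=\max_{v\in K}\ip{v}{x}$ for the support function. The
\emph{support} of a map is the set on which it is nonzero; we do not take
the closure. A \emph{mean} on a set is a positive linear functional $M$ on
its bounded real functions with $M(1)=1$. We write $M_qF(q)$ to indicate
the variable. Every commutative semigroup has a translation-invariant
mean~\cite{Day57}.

\section{Polytopes and approximate valuations}\label{sec:approx}
We extend all functions on $\PP^n$ by the value $0$ on the empty set.

\subsection{Linear relations and bounded differences}
An $\eps$-valuation nearly respects every linear relation of bounded
complexity.

\begin{lemma}\label{lem:relations}
Let $\varphi$ be an $\eps$-valuation on $\PP^n$. Suppose that
$P_1,\ldots,P_m$ have at most $N$ vertices each and that
$\sum_ja_j\one_{P_j}=0$. Then
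\[
 \Bigl|\sum_ja_j\varphi(P_j)\Bigr|\le C\eps\sum_j|a_j|,
\]
where $C$ depends only on $n$, $m$ and $N$.
\end{lemma}

\begin{proof}
Choose hyperplanes $H_1,\ldots,H_r$ such that every $P_j$ is an
intersection of closed half-spaces bounded by them. The number $r$ can be
bounded in terms of $n,m,N$. For a polytope $Q$ and a hyperplane $H$ with
closed sides $H^\pm$,
\[
 \one_Q=\one_{Q\cap H^+}+\one_{Q\cap H^-}-\one_{Q\cap H},
\]
and the corresponding identity for $\varphi$ holds up to $\eps$. Cutting
successively by $H_1,\ldots,H_r$ expresses $\one_{P_j}$ as a signed sum of
indicators of closed cells of the arrangement. It expresses
$\varphi(P_j)$ as the same signed sum of values of $\varphi$, up to
$3^r\eps$. The indicators of the closed cells are linearly independent, as
one sees by evaluating a relation at a relative interior point of a maximal
cell occurring in it. Hence every cell has total coefficient zero in the
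expansion of $\sum_ja_j\one_{P_j}$, and only the errors remain.
\end{proof}

Put $\Delta_tf(\lambda)=f(\lambda+t)-f(\lambda)$. The next lemma is well
known~\cite{AB83,Sze88}; we recall the short proof.

\begin{lemma}\label{lem:differences}
Let $f\colon\N_0\to\R$ satisfy
$|\Delta_{t_0}\cdots\Delta_{t_m}f(\lambda)|\le\delta$ for all
$\lambda,t_0,\ldots,t_m\in\N_0$. There is a polynomial $p$ of degree at
most $m$ with $p(0)=f(0)$ and $|f-p|\le\delta$.
\end{lemma}

\begin{proof}
For $m=0$ take $p=f(0)$. Let $m\ge1$, and let $M$ be an invariant mean on
$\N_0$. Any two values of $\Delta_{t_1}\cdots\Delta_{t_m}f$ differ by at
most $\delta$, so this function is within $\delta$ of its mean. By
invariance of $M$, the mean is additive in each $t_i$, and therefore equals
$a\,t_1\cdots t_m$ for some $a\in\R$. Thus $f(\lambda)-a\lambda^m/m!$
satisfies the hypothesis with $m-1$ in place of $m$, and induction applies.
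\end{proof}

\subsection{The polynomial part}
\begin{proposition}\label{prop:polynomial}
Let $\varphi$ be an $\eps$-valuation on $\PP^n$ that is $\eps$-invariant
under translations. There are translation-invariant valuations
$\mu_1,\ldots,\mu_n$ such that
\begin{equation}\label{eq:expansion}
 \Bigl|\varphi(\lambda P)-\varphi(\{0\})
       -\sum_{k=1}^n\mu_k(P)\lambda^k\Bigr|\le C_{n,N}\,\eps
 \qquad(\lambda\in\N_0,\ N(P)\le N).
\end{equation}
If $\varphi$ is Borel measurable, so are the $\mu_k$. If $\varphi$ is
$\eps$-invariant under $\mathrm{SO}(n)$, they are
$\mathrm{SO}(n)$-invariant.
\end{proposition}

\begin{proof}
Let $S$ be a simplex with vertices $v_0,\ldots,v_d$, where $d\le n$. Take
$\lambda\ge0$ and $t_0,\ldots,t_d>0$, and put $T=\lambda+\sum_it_i$. Each
point of $TS$ is uniquely $\sum_ix_iv_i$ with $x_i\ge0$ and $\sum_ix_i=T$.
For $I\subseteq\{0,\ldots,d\}$, the subset $S_I$ on which $x_i\ge t_i$ for
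all $i\in I$ is a translate of $(T-\sum_{i\in I}t_i)S$. No point satisfies
$x_i<t_i$ for every $i$, so
\[
 \sum_I(-1)^{|I|}\one_{S_I}=0 .
\]
By Lemma~\ref{lem:relations} and approximate translation invariance, all
differences of order $d+1$ of $\lambda\mapsto\varphi(\lambda S)$ are at
most $C_n\eps$ in absolute value. The same then holds for differences of
order $n+1$.

A triangulation of $P$ without new vertices gives
$\one_P=\sum_Sa_S\one_S$, where the number of simplices and the
coefficients are bounded in terms of $n$ and $N$. This identity persists
under dilation by $\lambda>0$. It also persists for $\lambda=0$, since
$\sum_Sa_S$ is the Euler characteristic of $P$. By
Lemma~\ref{lem:relations}, the differences of order $n+1$ of
$\lambda\mapsto\varphi(\lambda P)$ are bounded by $C_{n,N}\eps$.
Lemma~\ref{lem:differences} now gives numbers $\mu_k(P)$ satisfying
\eqref{eq:expansion}.

A polynomial that is bounded on $\N_0$ is constant, so the $\mu_k(P)$ are
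uniquely determined. For the same reason, applying \eqref{eq:defect} and
approximate invariance to dilates shows that the $\mu_k$ are exact
valuations with the stated invariance. Finally,
\[
 \mu_k(P)=\lim_{\lambda\to\infty}\lambda^{-k}
 \Bigl(\varphi(\lambda P)-\sum_{j>k}\mu_j(P)\lambda^j\Bigr),
\]
which gives measurability by downward induction on $k$.
\end{proof}

\subsection{The residual}
It remains to replace the constant $C_{n,N}$ by a logarithm. We consider
functions $\psi$ on $\PP^n$ with the property
\begin{equation}\tag{B}\label{eq:B}
 \psi(\{0\})=0\quad\text{and}\quad
 \sup_{N(P)\le N}|\psi(P)|<\infty\ \text{ for every }N.
\end{equation}

\begin{theorem}\label{thm:residual}
Let $\psi$ be an $\eps$-valuation on $\PP^n$ that is $\eps$-invariant under
translations and satisfies \eqref{eq:B}. Then
$|\psi(P)|\le C_n\eps\log(2N(P))$ for every $P\in\PP^n$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:translation}
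assuming Theorem~\ref{thm:residual}]
Put $\mu=\varphi(\{0\})V_0+\sum_{k=1}^n\mu_k$, with $\mu_k$ as in
Proposition~\ref{prop:polynomial}. Each $\mu_k$ vanishes on $\{0\}$, so
\eqref{eq:expansion} with $\lambda=1$ shows that $\psi=\varphi-\mu$
satisfies \eqref{eq:B}. Theorem~\ref{thm:residual} gives
Theorem~\ref{thm:translation}.

Under the hypotheses of Theorem~\ref{thm:main}, $\mu$ is a Borel measurable
valuation on $\PP^n$ that is invariant under translations and
$\mathrm{SO}(n)$. By~\cite[Theorem~A]{Kno26}, every such valuation is a
linear combination of $V_0,\ldots,V_n$. Evaluation at $\{0\}$ gives
$c_0=\varphi(\{0\})$.
\end{proof}

\begin{corollary}\label{cor:bodies}
Let $n\ge2$ and $\eps>0$, and let $\varphi$ be a continuous
$\eps$-valuation on $\KK^n$ that is $\eps$-invariant under proper rigid
motions. Suppose that $\varphi$ is $L$-Lipschitz for the Hausdorff metric
on the bodies contained in the centred ball of radius $R$. With the
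coefficients of Theorem~\ref{thm:main}, every such body $K$ satisfies
\[
 \Bigl|\varphi(K)-\sum_{i=0}^nc_iV_i(K)\Bigr|
 \le C_n\,\eps\log(2+LR/\eps).
\]
\end{corollary}

\begin{proof}
By scaling, assume $R=1$. Apply \eqref{eq:main} to the cubes $[0,j/n^2]^n$,
$1\le j\le n$. Inverting a Vandermonde matrix gives
$|c_i|\le C_n(L+\eps)$ for $i\ge1$. The intrinsic volumes are Lipschitz on
the bodies in the unit ball, so $\varphi-\sum_ic_iV_i$ has Lipschitz
constant at most $C_n(L+\eps)$ there. Put $\delta=\eps/(L+\eps)$. A maximal
$\delta$-separated subset of $K$ has at most $(3/\delta)^n$ points, and its
convex hull is within $\delta$ of $K$. Apply \eqref{eq:main} to this hull.
\end{proof}

\section{Hinge constructions}\label{sec:hinges}
Let $\LL^n$ be the vector space of continuous functions on $\R^n$ that are
linear on each cone of some finite polyhedral fan covering $\R^n$. It is
closed under maxima and minima, and its convex members are exactly the
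support functions of polytopes.

\subsection{Rounds and depth}
Let $W\subset\LL^n$ be a finite-dimensional subspace. A \emph{round}
replaces $W$ by
\begin{equation}\label{eq:round}
 W'=W+\lin\{(\ell_1)_+,\ldots,(\ell_m)_+\},
\end{equation}
where $\ell_1,\ldots,\ell_m\in W$ have pairwise disjoint supports. There is
no restriction on $m\ge0$. The \emph{depth} of a map $\R^n\to\R^e$ is the
least number of rounds leading from the space of linear functions to a
space that contains all its coordinates. Since $\max(f,g)=f+(g-f)_+$, a map
formed from linear functions by linear combinations and $r$ binary maxima
or minima has depth at most $r$.

Constructions with disjoint supports can be performed simultaneously.

\begin{lemma}\label{lem:parallel}
Let $\xi_1,\ldots,\xi_m\colon\R^n\to\R^d$ have pairwise disjoint supports
and coordinates in $W$. Let $g_1,\ldots,g_m$ be maps on $\R^d$ of depth at
most $r$. Then $r$ rounds lead from $W$ to a space containing the
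coordinates of every $g_k\circ\xi_k$.
\end{lemma}

\begin{proof}
For each $k$ fix a construction of $g_k$ in $r$ rounds. In round $j$, use
all functions $\ell\circ\xi_k$ for which $\ell$ is used in round $j$ of the
construction of $g_k$. They belong to the current space by induction on
$j$. For fixed $k$ their supports are preimages of disjoint sets. For
different $k$ the supports are disjoint because $\ell(0)=0$.
\end{proof}

\subsection{Coloured binary search}
The following lemma separates an arrangement of hyperplanes into
concurrent subarrangements.

\begin{lemma}\label{lem:covers}
Let $\cA$ be a set of at most $m$ affine hyperplanes in $\R^d$, where
$m\ge1$. There are finite covers $\QQ_0,\ldots,\QQ_r$ of $[-1,1]^d$ by
nonempty polytopes, with $\QQ_0=\{[-1,1]^d\}$ and $r\le C_d\log(2m)$, such
that:
\begin{enumerate}
 \item $\QQ_{j+1}$ arises by replacing each member of $\QQ_j$ with one or
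 two \emph{children}, each of which is its intersection with a closed
 half-space;
 \item each $\QQ_j$ can be coloured with $2^d$ colours so that members of
 the same colour are disjoint;
 \item for each $B\in\QQ_r$ there is a point of $\R^d$ that lies on all
 hyperplanes of $\cA$ meeting $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Write points of
$\R^d$ as $(y,t)\in\R^{d-1}\times\R$. The non-vertical members of $\cA$ are
graphs of distinct affine functions $a_i(y)$. Let $\cA'$ consist of the
projections of the vertical members and of those sets $\{a_i=a_j\}$ that
are hyperplanes in $\R^{d-1}$. Then $|\cA'|\le m^2$. We begin with the
covers for $\cA'$, multiplied by $[-1,1]$.

Let $B'$ be a member of the last cover for $\cA'$, and let $p$ be a point
as in (3) for $B'$. Join $a_i$ and $a_j$ if they agree somewhere on $B'$,
and call the components of this graph clusters. Joined functions agree at
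$p$, so each cluster has a common value at $p$. Two functions in different
clusters are strictly ordered throughout $B'$, and the order does not
change if one of them is replaced by a function joined to it. We can
therefore list the clusters as $A_1,\ldots,A_k$ with
\[
 \max_{a\in A_l}a(y)<\min_{a\in A_{l+1}}a(y),\qquad y\in B',\ 1\le l<k.
\]
The left side is convex and the right side is concave, so there is an
affine function $s_l$ strictly between them on $B'$. In particular,
$s_1<\cdots<s_{k-1}$ on $B'$.

Put $J=\lceil\log m\rceil$. At step $j=1,\ldots,J$, cut $B'\times[-1,1]$
into closed bands along the graphs of those $s_l$ for which $2^{J-j}$
divides $l$. Each band is split at most once in each step, and bands that
are not consecutive are disjoint. Colour a band by the colour of $B'$ and
the parity of its position, and discard empty bands. Doing this for all
$B'$ gives (1) and (2).

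A final band meets the graphs of at most one cluster. Every vertical member
of $\cA$ that meets the band contains $\{p\}\times\R$. Hence (3) holds with
the point $(p,a(p))$, where $a$ belongs to that cluster, or with $(p,0)$ if
there is no cluster. The number of steps is at most
$C_{d-1}\log(2m^2)+J\le C_d\log(2m)$.
\end{proof}

\subsection{The depth of a support function}
To run the search inside $\LL^n$ we use localised copies of the
coordinates. Fix $\eta>0$. For a finite set $\Lambda$ of linear functions,
put
\[
 C_\Lambda=\{x:\ell(x)\ge0\text{ for all }\ell\in\Lambda\},\qquad
 U_\Lambda=\{x\ne0:\ell(x)>-\eta\norm x\text{ for all }\ell\in\Lambda\}.
\]
A \emph{chart} for $\Lambda$ is a map
$(\chi,b)\colon\R^n\to\R^n\times[0,\infty)$ with coordinates in $\LL^n$
and support in $U_\Lambda$, such that $b>0$ on $C_\Lambda\setminus\{0\}$
and $\chi(x)=x$ wherever $b(x)>0$. The map $x\mapsto(x,\norm x)$ is a chart
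for the empty set.

\begin{lemma}\label{lem:chart}
If $(\chi,b)$ is a chart for $\Lambda$ and $\ell$ is linear, there is a map
$g\colon\R^{n+1}\to\R^{n+1}$ of depth at most $C_n$ such that
$g\circ(\chi,b)$ is a chart for $\Lambda\cup\{\ell\}$.
\end{lemma}

\begin{proof}
For a constant $T>0$, define
\[
 a=T\min\bigl\{b,\ (\ell(\chi)+\eta\norm\chi)_+\bigr\},\qquad
 \chi_i'=\max\{-a,\min\{\chi_i,a\}\},\qquad
 b'=(a-\norm\chi)_+ .
\]
These formulas use a number of maxima and minima that depends only on $n$.
We have $a(x)>0$ exactly when $b(x)>0$ and $\ell(x)>-\eta\norm x$.
Consequently $a$, $\chi'$ and $b'$ vanish outside
$U_{\Lambda\cup\{\ell\}}$. If $b'(x)>0$, then $\chi(x)=x$ and
$a(x)>\norm x$, so $\chi'(x)=x$. Finally, $a$ is positive on
$C_{\Lambda\cup\{\ell\}}\setminus\{0\}$. By homogeneity and compactness, so
is $b'$ when $T$ is large enough.
\end{proof}

\begin{theorem}\label{thm:depth}
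The support function of a polytope in $\R^n$ with at most $N$ vertices has
depth at most $C_n\log(2N)$.
\end{theorem}

\begin{proof}
Let $D(n,N)$ be the supremum of these depths. Clearly $D(1,N)\le1$. For
$n\ge2$ we show that
\begin{equation}\label{eq:recursion}
 D(n,N)\le C_n\bigl(\log(2N)+D(n-1,N)\bigr),
\end{equation}
which proves the theorem. Adding a linear function does not change the
depth, so we may assume $0\in P$, that is, $h_P\ge0$.

Fix one of the $2n$ facets of the cube $[-1,1]^n$, and let $E$ be its
affine hull. Let $\cA$ consist of the nonempty sets
$E\cap(v-w)^\perp$, for distinct vertices $v,w$ of $P$. These are
hyperplanes of $E$. Take the covers $\QQ_0,\ldots,\QQ_r$ of the facet given
by Lemma~\ref{lem:covers}, so that $r\le C_n\log(2N)$. The cone over a
member $B$ is $C_{\Lambda(B)}$. Here $\Lambda(B)$ consists of $2(n-1)$
linear functions defining the cone over the facet, together with the
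homogenised inequalities of the half-spaces leading to $B$. Cones over
members of $\QQ_j$ of the same colour meet only at $0$. By compactness, we
can choose $\eta$ so small that the corresponding sets $U_{\Lambda(B)}$ are
disjoint, for every $j$ and every colour.

\emph{Constructing the charts.}
Repeated use of Lemma~\ref{lem:chart} gives a chart for the facet in $C_n$
rounds. Suppose that we have charts for all members of $\QQ_j$. Those of
one colour have disjoint supports. By Lemmas~\ref{lem:parallel}
and~\ref{lem:chart}, we obtain charts for all their first children in $C_n$
rounds, and likewise for their second children. There are $2^{n-1}$
colours, so passing to $\QQ_{j+1}$ takes $C_n$ rounds in total. After
$C_n\log(2N)$ rounds we have a chart $(\chi_B,b_B)$ for every $B\in\QQ_r$.

\emph{Lowering the dimension.}
For $B\in\QQ_r$, let $p\in E$ be a point as in Lemma~\ref{lem:covers}(3).
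Let $F_B$ be the convex hull of those vertices $v$ of $P$ for which
\[
 B_v=\{x\in B:\ip vx=h_P(x)\}
\]
is nonempty. Then $h_{F_B}\le h_P$, with equality on the cone over $B$. If
$B_v\cap B_w\ne\emptyset$ and $v\ne w$, then $E\cap(v-w)^\perp$ meets $B$,
so $\ip vp=\ip wp$. The closed sets $B_v$ cover the connected set $B$.
Hence $\ip vp$ is the same for all vertices of $F_B$. Since $p\ne0$, the
polytope $F_B$ lies in a hyperplane. Up to a linear function, $h_{F_B}$ is
therefore the composition of a linear map with the support function of a
polytope in $\R^{n-1}$ with at most $N$ vertices. By
Lemma~\ref{lem:parallel}, it has depth at most $D(n-1,N)$.

\emph{Assembling $h_P$.}
For a large constant $T$, put
\[
 f_B=\min\{h_{F_B}\circ\chi_B,\ Tb_B\}.
\]
Where $b_B>0$ we have $f_B\le h_{F_B}\le h_P$, and elsewhere
$f_B\le0\le h_P$. If $T$ is large enough, then $f_B=h_P$ on the cone over
$B$. Moreover, $f_B$ is supported in $U_{\Lambda(B)}$. By
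Lemma~\ref{lem:parallel}, all $f_B$ of one colour are obtained in
$D(n-1,N)+1$ further rounds. Their supports are disjoint and $h_P\ge0$, so
their sum is at most $h_P$ everywhere and equals $h_P$ on the cones of that
colour.

Carry this out for each colour and each facet in turn. The cones cover
$\R^n$, so $h_P$ is the maximum of the resulting $2n\cdot2^{n-1}$ sums.
This proves \eqref{eq:recursion}.
\end{proof}

\section{Averaging over a Minkowski summand}\label{sec:average}
In this section $\psi$ satisfies the hypotheses of
Theorem~\ref{thm:residual}. We write $\psi(h_P)=\psi(P)$ and set
$\psi(f)=0$ for non-convex $f\in\LL^n$. The members of a finite-dimensional
subspace of $\LL^n$ are linear on the cones of a common fan. Its convex
members therefore belong to polytopes with a bounded number of vertices,
and \eqref{eq:B} shows that $\psi$ is bounded on the subspace.

We first verify the signed identity \eqref{eq:intro}.

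\begin{lemma}\label{lem:four}
If $q,\ell\in\LL^n$ and both $q$ and $q+2\ell$ are convex, then
\eqref{eq:intro} holds.
\end{lemma}

\begin{proof}
Let $A_0$ and $A_2$ be the polytopes with support functions $q$ and
$q+2\ell$. For $0\le t\le2$, the polytope
$A_t=(1-t/2)A_0+(t/2)A_2$ has support function $q+t\ell$. Put
\[
 K=\conv(A_0\cup A_1)=\bigcup_{0\le t\le1}A_t,\qquad
 L=\conv(A_1\cup A_2)=\bigcup_{1\le t\le2}A_t .
\]
Then $h_K=q+\ell_+$ and $h_L=q+\ell+\ell_+$. The union
$K\cup L=\conv(A_0\cup A_2)$ is convex and has support function
$q+2\ell_+$. The intersection contains $A_1$, and its support function is
at most $\min(h_K,h_L)=q+\ell$. Thus $K\cap L=A_1$, and \eqref{eq:intro} is
the inequality \eqref{eq:defect} for $\psi$.
\end{proof}

Call a mean $M$ on a finite-dimensional subspace $W\subset\LL^n$
\emph{admissible} if it is invariant under translation by all elements of
$W$ and gives the set of convex members of $W$ mass one. For any finitely
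many $f_i\in W$, the set of $q$ for which every $q+f_i$ is convex then also
has mass one.

\begin{proposition}\label{prop:round}
Let $W'$ arise from $W$ by one round, and let $M$ be an admissible mean on
$W$. There is an admissible mean $M'$ on $W'$ such that, for every convex
$w\in\LL^n$,
\begin{equation}\label{eq:cost}
 |M'_q\,\psi(w+q)-M_q\,\psi(w+q)|\le\eps .
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell_1,\ldots,\ell_m$ be as in \eqref{eq:round}, and let $I$ be an
invariant mean on the semigroup $[0,\infty)^m$. For a bounded function $F$
on $W'$, define
\[
 M'(F)=I_s\,M_q\,F\Bigl(q+\sum_{k=1}^ms_k(\ell_k)_+\Bigr).
\]
This mean is invariant under $W$ and under the nonnegative multiples of
each $(\ell_k)_+$. These elements generate $W'$ as a group, so $M'$ is
invariant under $W'$.

Fix $s\in[0,\infty)^m$ and put $\ell=\sum_ks_k\ell_k\in W$. As the supports
are disjoint,
\[
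 \sum_ks_k(\ell_k)_+=\ell_+ .
\]
The function $q+\ell_+=\max(q,q+\ell)$ is convex for all $q$ in a set of
$M$-mass one. Hence $M'$ is admissible.

For the same $s$, consider
\[
 G(t)=M_q\,\psi(w+q+t\ell_+),\qquad t\ge0 .
\]
This function is bounded, because all arguments of $\psi$ lie in the
finite-dimensional space $W'+\R w$. For fixed $t$, both $w+q$ and
$w+q+2t\ell$ are convex for all $q$ in a set of mass one. Apply
Lemma~\ref{lem:four} to $w+q$ and $t\ell$, and average over $q$. Since $M$
is invariant under adding $t\ell$, we obtain
\[
 |G(2t)+G(0)-2G(t)|\le\eps .
\]
The finite number $S=\sup_t|G(t)-G(0)|$ thus satisfies $2S\le S+\eps$. In
particular $|G(1)-G(0)|\le\eps$. Averaging this inequality over $s$ gives
\eqref{eq:cost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:residual}]
Let $W_0$ be the space of linear functions, and let $M^0$ be any invariant
mean on it. This mean is admissible. Adding a linear function translates a
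polytope, so $|M^0_q\psi(w+q)-\psi(w)|\le\eps$ for every convex $w$.

By Theorem~\ref{thm:depth}, some $r\le C_n\log(2N(P))$ rounds lead from
$W_0$ to a space $W$ containing $h_P$. Applying
Proposition~\ref{prop:round} to each round gives an admissible mean $M$ on
$W$ with
\[
 |M_q\,\psi(w+q)-\psi(w)|\le(r+1)\eps
\]
for every convex $w\in\LL^n$. Take $w=h_P$ and $w=0$. The two averages are
equal because $M$ is invariant under adding $h_P$. As $\psi(\{0\})=0$, we
conclude that $|\psi(P)|\le2(r+1)\eps$.
\end{proof}

\section{An entropy functional}\label{sec:entropy}
Let $\sigma$ be the uniform probability measure on the Euclidean unit
sphere, and let $\gamma$ be the standard Gaussian density on $\R^n$. For
$K\in\KK^n$ and $\sigma$-almost every $u$, the function $\ip{u}{\cdot}$ has
a unique maximiser $x_K(u)$ on $K$. Define
\[
 p_K(z)=\int\gamma\bigl(z-x_K(u)\bigr)\,\mathrm d\sigma(u),\qquad
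 \varphi(K)=\tfrac12\bigl(H(p_K)-H(\gamma)\bigr),
\]
where $H(p)=-\int p\log p$ is the entropy of a probability density.

\begin{lemma}\label{lem:entropy}
The function $\varphi$ is a continuous, isometry-invariant $1$-valuation on
$\KK^n$. If $P$ is a regular $N$-gon, $N\ge3$, then
$\varphi(\lambda P)\to\frac12\log N$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Invariance is clear. If $K_j\to K$, then $x_{K_j}(u)\to x_K(u)$ almost
everywhere, so $p_{K_j}\to p_K$ pointwise. These densities have common
Gaussian upper and lower bounds, and dominated convergence gives
$\varphi(K_j)\to\varphi(K)$.

Suppose that $K\cup L$ is convex. Take $u$ for which $K$, $L$, $K\cup L$
and $K\cap L$ all have unique maximisers, and assume without loss of
generality that $h_K(u)\ge h_L(u)$. Then $x_{K\cup L}(u)=x_K(u)$. The
segment from $x_L(u)$ to $x_K(u)$ meets $K\cap L$, so
$h_{K\cap L}(u)=h_L(u)$ and $x_{K\cap L}(u)=x_L(u)$. It follows that
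\[
 p_K+p_L=p_{K\cup L}+p_{K\cap L}=:2\bar p .
\]
If $p+q=2\bar p$, then concavity of entropy and the inequalities
$p,q\le2\bar p$ give
\[
 H(\bar p)-1\le\tfrac12\bigl(H(p)+H(q)\bigr)\le H(\bar p).
\]
Hence $\varphi(K)+\varphi(L)$ and $\varphi(K\cup L)+\varphi(K\cap L)$ lie
in one interval of length $1$.

For a regular polygon with vertices $v_1,\ldots,v_N$, the point $x_P(u)$ is
uniformly distributed on the vertices. By symmetry, with $Z$ a standard
Gaussian vector,
\[
 2\varphi(\lambda P)=\log N-\mathbb E\log\Bigl(1+\sum_{j=2}^N
 \frac{\gamma(Z+\lambda(v_1-v_j))}{\gamma(Z)}\Bigr).
\]
Each ratio tends to zero and is at most $\exp(\ip ZZ/2)$. The expectation
tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\varphi$ from Lemma~\ref{lem:entropy}. Let $\mu$ be a valuation on
$\PP^n$, and suppose that $D=\sup_{N(Q)\le N}|\varphi(Q)-\mu(Q)|$ is
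finite. Fix a two-dimensional subspace $E$ and an invariant mean $M$ on it.
For a polytope $Q\subset E$, a triangulation and Lemma~\ref{lem:relations}
with $\eps=0$ express $\mu(Q+x)$ as a fixed linear combination of values
$\mu(S+x)$, where each $S$ has at most three vertices. Since
$|\mu(S+x)-\varphi(S)|\le D$, the function $x\mapsto\mu(Q+x)$ is bounded on
$E$. Therefore
\[
 \bar\mu(Q)=M_x\,\mu(Q+x)
\]
is a translation-invariant valuation on the polytopes in $E$, and
$|\bar\mu(Q)-\varphi(Q)|\le D$ whenever $N(Q)\le N$.

Let $P\subset E$ be a regular $N$-gon. By
Proposition~\ref{prop:polynomial} with $\eps=0$, the function
$\lambda\mapsto\bar\mu(\lambda P)$ is a polynomial on $\N_0$. It is bounded
by Lemma~\ref{lem:entropy}, hence constant. Thus
$|\varphi(\lambda P)-\varphi(\{0\})|\le2D$ for all $\lambda\in\N_0$. Since
$\varphi(\{0\})=0$, letting $\lambda\to\infty$ gives
$\frac12\log N\le2D$.
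\end{proof}

\end{document}
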